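# A short proof of the Latała–Zinn strong law for U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latała and Zinn characterized the strong law of large numbers for symmetrized U-statistics of any order by six equivalent conditions. We give a short, self-contained proof. It rests on one exchangeability identity for the truncated mean $\mathbb E\min(S,1)$ of a nonnegative U-statistic $S$. The proof does not need their doubling assumption on the normalizing sequence. It also yields a criterion consisting of a single explicit series.

## 1. Introduction

### The theorem

Let $(\mathcal X,\mu)$ be a probability space and let $h:\mathcal X^d\to\mathbb R$ be measurable and symmetric. Let $X_j,X_j^{(r)}$ have law $\mu$ and let $\varepsilon_j,\varepsilon_j^{(r)}$ be uniform random signs, all independent. Write $[n]=\{1,\dots,n\}$. We use the same notation for two models.

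- **Ordinary model:** $K_n=\{\mathbf i\in[n]^d:i_1<\dots<i_d\}$, $\;X_{\mathbf i}=(X_{i_1},\dots,X_{i_d})$, $\;\varepsilon_{\mathbf i}=\prod_r\varepsilon_{i_r}$.
- **Decoupled model:** $K_n=[n]^d$, $\;X_{\mathbf i}=(X^{(1)}_{i_1},\dots,X^{(d)}_{i_d})$, $\;\varepsilon_{\mathbf i}=\prod_r\varepsilon^{(r)}_{i_r}$.

In either model put
$$M_n=\sum_{\mathbf i\in K_n}\varepsilon_{\mathbf i}h(X_{\mathbf i}),\qquad S_n(f)=\sum_{\mathbf i\in K_n}f(X_{\mathbf i}).$$

Let $(\gamma_n)$ be positive and nondecreasing. Put $b_k=\gamma_{2^k}^2$ and $w_k=2^{dk}/b_k$, and assume that
$$\sum_{k\ge l}w_k\le Cw_l\qquad(l\ge1).\tag{R}$$

For $I\subseteq[d]$, let $E_If$ be the integral of $f$ in the variables $x_r$, $r\in I$. We regard it as a function on $\mathcal X^d$ that does not depend on those variables. In particular, $E_\emptyset f=f$. Define $A_{k,0}=\mathcal X^d$ and, for $0\le l<d$,
$$A_{k,l+1}=\big\{x\in A_{k,l}:\ 2^{kl}E_I(h^21_{A_{k,l}})(x)\le b_k\ \text{ for all }|I|=l\big\}.$$
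These sets are symmetric, and $A_{k,1}=\{h^2\le b_k\}$. Write $A_k=A_{k,d}$.

**Theorem 1.** *The eight conditions obtained by taking (A)–(D) in either model are equivalent.*

- **(A)** $M_n/\gamma_n\to0$ a.s.
- **(B)** $S_n(h^2)/\gamma_n^2\to0$ a.s.
- **(C)** $\sum_k\mathbb P(X_{\mathbf i}\notin A_k\text{ for some }\mathbf i\in K_{2^k})<\infty$.
- **(D)** $\sum_k\mathbb E\min\big(S_{2^k}(h^2)/b_k,\,1\big)<\infty$.

### Earlier work

Product kernels were treated by Cuzick, Giné and Zinn [4] for $d=2$ and by Zhang [10] for general $d$. For general kernels, Zhang [11] obtained necessary and sufficient conditions, including decoupled versions, from moment and tail inequalities for sub-Bernoulli functions. His conditions are explicit for $d=2$. For larger $d$ they take the form of a strong law for modified maxima.

The equivalence of (A), (B) and (C) in both models is the main theorem of Latała and Zinn [7, Theorem 2]. They assume in addition that $\gamma_{2n}\le C\gamma_n$. Later work such as [6] builds on their proof, and I know of no other proof of the full statement.

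### What is new

The main contribution is the proof. In [7], the passage from (B) back to (A), and from the decoupled model back to the ordinary one, goes through the sets $A_{k,l}$. It uses two second-moment lemmas (one for each model), the Paley–Zygmund inequality, and an induction on $l$ in each model.

We replace all of these by the one-line identity (2) below. It shows that the truncated mean per summand decreases as the sample grows, and it compares the two models directly. As a result, the four strong laws are proved equivalent without truncating the kernel or examining any of its partial integrals (Section 3). The sets $A_k$ then have to be treated only in the decoupled model, where the same identity and Jensen's inequality suffice (Section 4).

Relative to [7], we also remove the doubling assumption, add condition (D), and obtain a single-series criterion (Section 5.1). Section 5.2 recovers their companion theorem on maxima.

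Several ideas are retained. The step (A)⇒(B) is the usual one [4, 7], and the use of dyadic blocks and Doob's inequality is classical. Conditioning on a section and using the sets $A_k\setminus A_{k-1}$ come from [7]. Identity (2) is an instance of size biasing [1]; for indicators it is the device behind de Caen's lower bound for a union [5].

We use without proof only Fubini's theorem, the Borel–Cantelli lemma, and the inequalities of Jensen, Cauchy–Schwarz and Doob.

## 2. The truncated mean

Let $f:\mathcal X^d\to[0,\infty)$ be measurable. In the ordinary model we also require $f$ to be symmetric. Define
$$\Phi_n(f)=\mathbb E[S_n(f)\wedge1].$$
This is nondecreasing in $n$ and in $f$. For a set $G$, the number $\Phi_n(1_G)$ is the probability that $X_{\mathbf i}\in G$ for some $\mathbf i\in K_n$. Writing $\int$ for integration with respect to $\mu^d$, we clearly have
$$\Phi_n(f)\le\Phi_n(f1_G)+\Phi_n(1_{G^c}),\qquad \Phi_n(f)\le n^d\!\int f.\tag{1}$$
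With $f_k=h^2/b_k$, conditions (C) and (D) read
$$\sum_k\Phi_{2^k}(1_{A_k^c})<\infty\qquad\text{and}\qquad\sum_k\Phi_{2^k}(f_k)<\infty.$$

Permuting the sample leaves $S_n(f)$ unchanged and can carry any summand to any other. (In the decoupled model, permute each of the $d$ samples separately.) Since $s\wedge1=s/(s\vee1)$, it follows that
$$\boxed{\ \frac{\Phi_n(f)}{|K_n|}=\mathbb E\,\frac{f(X_{\mathbf i})}{S_n(f)\vee1}\quad\text{for every }\mathbf i\in K_n.\ }\tag{2}$$

**Lemma 2.** *Let $d\le m\le n$.*

*(a) In either model,*
$$\Phi_n(f)\le\frac{|K_n|}{|K_m|}\,\Phi_m(f)\le\Big(\frac{dn}{m}\Big)^d\Phi_m(f).$$

*(b) For symmetric $f$,*
$$d^{-d}\,\Phi_n^{\rm ord}(f)\le\Phi_n^{\rm dec}(f)\le d^{2d}\,\Phi_n^{\rm ord}(f).$$

*Proof.* (a) The right side of (2) is nonincreasing in $n$. Also $|K_n|\le n^d$ and $|K_m|\ge(m/d)^d$.

(b) In the ordinary model, let $Z$ be the sum of $f(X_{\mathbf i})$ over the box of indices with $(r-1)n<i_r\le rn$ for all $r$. This box lies in $K_{dn}$, and $Z$ has the law of the decoupled $S_n(f)$. Summing (2) over the box and using $Z\le S_{dn}(f)$ gives
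$$d^{-d}\,\Phi^{\rm ord}_{dn}(f)\le\mathbb E\frac{Z}{S_{dn}(f)\vee1}\le\mathbb E[Z\wedge1]\le\Phi^{\rm ord}_{dn}(f).$$
Finally, $\Phi^{\rm ord}_n\le\Phi^{\rm ord}_{dn}\le d^{2d}\Phi^{\rm ord}_n$ by (a). ∎

By (b), **neither (C) nor (D) depends on the model**.

In series over $k$ we ignore the finitely many terms with $2^{k-1}<d$. Assumption (R) is used only through the following fact about numbers $v_k\in[0,\infty)$:
$$\sum_kw_k(v_k-v_{k-1})^+<\infty\quad\Longrightarrow\quad\sum_kw_kv_k<\infty.\tag{3}$$
To see it, write $v_k\le v_{k_0}+\sum_{k_0<j\le k}(v_j-v_{j-1})^+$, interchange the sums, and apply (R).

## 3. Equivalence of (A), (B) and (D)

The arguments of this section apply to either model. We write $\mathbb E_\varepsilon$ and $\mathbb P_\varepsilon$ for expectation and probability over the signs, with the sample fixed. The products $\varepsilon_{\mathbf i}$ are orthonormal, so $\mathbb E_\varepsilon M_n^2=S_n(h^2)$.

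### (A) ⇒ (B)

Bonami's inequality [3] states that a multilinear polynomial $Q$ of degree at most $d$ in independent signs satisfies $\mathbb EQ^4\le9^d(\mathbb EQ^2)^2$. We recall the standard proof [8, §9.1], by induction on the number of signs. Constants satisfy the inequality. Otherwise split off the last sign, $Q=U+\varepsilon V$ with $\deg V\le d-1$, and put $u=\mathbb EU^2$, $v=\mathbb EV^2$. By induction and Cauchy–Schwarz,
$$\mathbb EQ^4=\mathbb EU^4+6\,\mathbb EU^2V^2+\mathbb EV^4\le9^du^2+2\cdot9^duv+9^{d-1}v^2\le9^d(u+v)^2,$$
and $u+v=\mathbb EQ^2$.

Now let $Q_n=M_n/\gamma_n$ and $\sigma_n^2=\mathbb E_\varepsilon Q_n^2=S_n(h^2)/\gamma_n^2$. For $\delta>0$, Cauchy–Schwarz and Bonami's inequality give
$$\sigma_n^2\le\delta^2+3^d\sigma_n^2\,\mathbb P_\varepsilon(|Q_n|>\delta)^{1/2}.$$
By (A) and Fubini's theorem, for almost every sample this probability tends to $0$ for all $\delta>0$. Hence $\sigma_n\to0$ a.s., which is (B).

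### (B) ⇒ (D)

Put $Z_k=S_{2^{k-1}}(h^2)$ and $N_k=|K_{2^{k-1}}|$. For each $k$, sum $h^2(X_{\mathbf i})$ over those $\mathbf i\in K_{2^k}$ whose entries all exceed $2^{k-1}$. These sums are independent, and the $k$th has the law of $Z_k$. By (B) they are $o(b_k)$ a.s. The second Borel–Cantelli lemma therefore gives
$$\sum_k\mathbb P(Z_k>b_k)<\infty.$$

Let $v_k=\mathbb E[Z_k\wedge b_k]/N_k$. Lemma 2(a), applied to $f_{k+1}$, gives
$$v_{k+1}\le\frac{\mathbb E[Z_k\wedge b_{k+1}]}{N_k}\le v_k+\frac{b_{k+1}}{N_k}\,\mathbb P(Z_k>b_k).$$
Since $N_k\ge(2^{k-1}/d)^d$, we obtain
$$w_{k+1}(v_{k+1}-v_k)^+\le(4d)^d\,\mathbb P(Z_k>b_k).$$
Thus $\sum_kw_kv_k<\infty$ by (3). By Lemma 2(a) again, $\Phi_{2^k}(f_k)\le|K_{2^k}|\,v_k/b_k\le w_kv_k$. This proves (D).

### (D) ⇒ (A)

By (D) and Lemma 2(a), $\sum_k\Phi_{2^{k+1}}(f_k)<\infty$. Hence $\sum_kS_{2^{k+1}}(h^2)/b_k<\infty$ for almost every sample. Fix such a sample. Then $(M_n)$ is a martingale in the signs, and Doob's $L^2$ inequality gives
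$$\mathbb E_\varepsilon\sum_k\frac{\max_{n\le2^{k+1}}M_n^2}{b_k}\le4\sum_k\frac{S_{2^{k+1}}(h^2)}{b_k}<\infty.$$
So the terms on the left tend to $0$ a.s. Since $\gamma_n^2\ge b_k$ for $2^k\le n\le2^{k+1}$, (A) follows.

## 4. Equivalence of (C) and (D)

By Lemma 2(b), we may work in the decoupled model from now on. For sample size $n$, write $T_I=n^{|I|}E_I$.

**Lemma 3.** *Let $I\subseteq[d]$, and suppose that $T_Jf\le1$ everywhere for every $J\subsetneq I$. Then*
$$\mathbb E\max_{\mathbf j\in K_n}\big(T_If(X_{\mathbf j})\wedge1\big)\le2^{|I|}\,\Phi_n(f).$$
*For $I=[d]$, the left side equals $1\wedge n^d\int f$.*

*Proof.* The case $I=\emptyset$ is trivial.

Let $I=[d]$. Put $a=n^d\int f$ and $\mathbf e=(1,\dots,1)$. Since $f=T_\emptyset f\le1$, we have $S_n(f)\vee1\le1+\sum_{\mathbf i\ne\mathbf e}f(X_{\mathbf i})$. Grouping the indices according to $J=\{r:i_r\ne1\}$ gives
$$\mathbb E[S_n(f)\vee1\mid X_{\mathbf e}]\le1+\sum_{J\ne\emptyset}T_Jf(X_{\mathbf e})\le2^d(a\vee1).$$
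Apply Jensen's inequality for $s\mapsto1/s$ in (2), conditionally on $X_{\mathbf e}$. We get
$$\Phi_n(f)\ge\frac{a}{2^d(a\vee1)}=2^{-d}(a\wedge1).$$

For any other $I$, condition on the $\sigma$-field $\mathcal F$ generated by the samples $X^{(r)}$, $r\notin I$. Fix $\mathbf j\in K_n$. The terms of $S_n(f)$ with $i_r=j_r$ for all $r\notin I$ form a decoupled sum of order $|I|$. The case just proved applies to this sum and gives
$$T_If(X_{\mathbf j})\wedge1\le2^{|I|}\,\mathbb E[S_n(f)\wedge1\mid\mathcal F].$$
The right side does not depend on $\mathbf j$. Take the maximum over $\mathbf j$ and then expectations. ∎

Fix $k$ and take $n=2^k$. Put $g_l=f_k1_{A_{k,l}}$ and, for $I\subsetneq[d]$, put $H_I=\{T_Ig_{|I|}>1\}$. By definition,
$$A_{k,l+1}=A_{k,l}\setminus\bigcup_{|I|=l}H_I,\qquad\text{so}\qquad A_k^c=\bigcup_{I\subsetneq[d]}H_I.$$
If $|J|<l$, then $g_l\le1_{H_J^c}\,g_{|J|}$. Membership in $H_J$ does not depend on the variables indexed by $J$, so
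$$T_Jg_l\le1_{H_J^c}\,T_Jg_{|J|}\le1\qquad(|J|<l\le d).\tag{4}$$

### (D) ⇒ (C)

By (4), Lemma 3 applies to the set $I$ and the function $g_{|I|}\le f_k$. It gives $\Phi_n(1_{H_I})\le2^{|I|}\Phi_n(f_k)$. Summing over $I$, we get
$$\Phi_{2^k}(1_{A_k^c})\le3^d\,\Phi_{2^k}(f_k),$$
so (D) implies (C).

### (C) ⇒ (D)

Let $v_k=\int h^21_{A_k}$, which is at most $b_k$, and let $g=f_k1_{A_k\setminus A_{k-1}}$. Then $g\le g_d\le1$, and so also $g\le1_{A_{k-1}^c}$. By (4), Lemma 3 applies to $g$ with $I=[d]$. Together with Lemma 2(a), it gives
$$1\wedge w_k(v_k-v_{k-1})^+\le1\wedge n^d\!\int g\le2^d\,\Phi_{2^k}(1_{A_{k-1}^c})\le4^d\,\Phi_{2^{k-1}}(1_{A_{k-1}^c}).$$
The right side is summable by (C). Hence $\sum_kw_k(v_k-v_{k-1})^+<\infty$, and (3) gives $\sum_kw_kv_k<\infty$. Finally, by (1),
$$\Phi_{2^k}(f_k)\le w_kv_k+\Phi_{2^k}(1_{A_k^c}).$$
This proves (D) and completes the proof of Theorem 1. ∎

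## 5. Two complements

Neither result in this section is needed for Theorem 1. Throughout, $\Phi_n$ refers to the decoupled model.

### 5.1. A single explicit series

Condition (C) still involves the probability of a union of dependent events. In [7] this is evaluated by a second recursion, over the dimension. That recursion can be avoided by rescaling large sections instead of deleting them. Such rescaling is in the spirit of Zhang's sub-Bernoulli functions [11]. For other two-sided estimates of nonnegative U-statistics, see [2, 9].

Fix $n$ and put $R_If=f/(1\vee T_If)$. List all subsets of $[d]$ in order of nondecreasing size, from $\emptyset$ to $[d]$. Apply the corresponding maps $R_I$ to $f$ one after another, and call the result $f^*$.

**Proposition 4.** *For every measurable $f:\mathcal X^d\to[0,\infty)$,*
$$2^{-d}\,n^d\!\int f^*\le\Phi_n(f)\le(1+2^d)^{2^d}\,n^d\!\int f^*.$$
*Consequently, the conditions of Theorem 1 are equivalent to*
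$$\sum_k2^{dk}\int\big(h^2/\gamma_{2^k}^2\big)^*\,d\mu^d<\infty,$$
*where the $k$th term is computed with $n=2^k$.*

*Proof.* Consider one step, from $g$ to $g'=R_Ig$. The function $T_Ig$ is finite, because the first step replaces $f$ by $f\wedge1$. It does not depend on the variables indexed by $I$, so $T_Ig'=T_Ig\wedge1$. Each step decreases the function. Hence $T_Jg'\le1$ for every $J$ treated so far, and in particular for every $J\subseteq I$.

On $H=\{T_Ig>1\}$ we have $T_Ig'=1$, and off $H$ we have $g=g'$. By (1) and Lemma 3,
$$\Phi_n(g)\le\Phi_n(g')+\Phi_n(1_H)\le(1+2^d)\,\Phi_n(g').$$
Iterating over the $2^d$ steps and using (1) proves the upper bound. For the lower bound, apply Lemma 3 with $I=[d]$ to $f^*\le f$, noting that $n^d\int f^*\le1$. ∎

### 5.2. The theorem on maxima

For $G\subseteq\mathcal X^l$, let $p_n(G)$ be the probability that $(X_{i_1},\dots,X_{i_l})\in G$ for some $i_1<\dots<i_l\le n$.

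Let $G_k\subseteq\mathcal X^d$ be measurable sets, and put $C_{k,d}=G_k$. With $n=2^k$, define successively for $l=d-1,\dots,1$ and $|I|=l$
$$H_{k,I}=\{T_{I^c}1_{C_{k,l+1}}\ge1\},\qquad C_{k,l}=C_{k,l+1}\setminus\bigcup_{|I|=l}H_{k,I}.$$
Then $H_{k,I}=\{x:x_I\in B_{k,I}\}$ for a set $B_{k,I}\subseteq\mathcal X^l$.

**Proposition 5** ([7, Theorem 3]). *We have $\sum_kp_{2^k}(G_k)<\infty$ if and only if*
$$\sum_k2^{dk}\mu^d(C_{k,1})<\infty\qquad\text{and}\qquad\sum_kp_{2^k}(B_{k,I})<\infty\ \text{ for all }0<|I|<d.$$

*Proof.* First we show that $p_n$ may be replaced by its decoupled version, even for nonsymmetric sets. Let $G^s$ be the union of the coordinate permutations of $G\subseteq\mathcal X^d$. For $n\ge d^2$, with constants depending only on $d$,
$$p_n(G)\le p_n(G^s)\lesssim\Phi_n(1_{G^s})\lesssim\Phi_n(1_G)\lesssim\Phi_{\lfloor n/d\rfloor}(1_G)\le p_n(G).$$
The last four steps use, in order, Lemma 2(b), the union bound, Lemma 2(a), and the box from the proof of Lemma 2(b). The same argument in dimension $|I|$ shows that $p_n(B_{k,I})$ is comparable to $\Phi_n(1_{H_{k,I}})$.

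Sufficiency now follows from (1) and the inclusion $G_k\subseteq C_{k,1}\cup\bigcup_IH_{k,I}$.

For necessity, the argument for (4) gives $T_J1_{C_{k,l}}\le1$ whenever $|J|\le d-l$. Apply Lemma 3 to $1_{C_{k,|I|+1}}$ with the set $I^c$, and to $1_{C_{k,1}}$ with the set $[d]$. This gives
$$\Phi_{2^k}(1_{H_{k,I}})\le2^d\,\Phi_{2^k}(1_{G_k}),\qquad1\wedge2^{dk}\mu^d(C_{k,1})\le2^d\,\Phi_{2^k}(1_{G_k}).$$
Summing over $k$ completes the proof. ∎
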